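\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{ltheorem}{Theorem}
\renewcommand{\theltheorem}{\Alph{ltheorem}}
\newtheorem{lcorollary}[ltheorem]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\Sp}{\mathcal{S}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ch}{\mathrm{ch}}

\begin{document}

\title[Two-weight weak type inequalities]{Two-weight weak type inequalities \\ for noncommutative singular integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study weighted weak type inequalities for maximal singular integrals of functions with values in a semifinite von Neumann algebra. Our main result is a transference principle for $1<p<\infty$. A pair of weights gives weak type $(p,p)$ for the class of Calder\'on-Zygmund operators on operator-valued functions if and only if it does so on scalar functions, with comparable constants. Nothing else is assumed about the weights. In particular, the noncommutative weak type $(p,p)$ norm grows linearly with the $A_p$ constant, which is optimal. At $p=1$ we prove the Fefferman-Stein inequality for arbitrary weights with the maximal operator $M_{L\log\log L}$, which cannot be improved in the Orlicz scale. No constant depends on the algebra.
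\end{abstract}

\maketitle

\section*{\bf Introduction}

The weak type theory of singular integrals on operator-valued functions begins with Parcet's theorem \cite{Par}, which rests on Cuculescu's maximal inequality for martingales. Cadilhac, Conde-Alonso and Parcet \cite{CCP} later found a simpler Calder\'on-Zygmund decomposition, and Hong, Lai and Xu \cite{HLX} used it to treat maximal truncations. Weights were then introduced by Ga{\l}\c{a}zka, Jiao, Os\c{e}kowski and Wu \cite{GJOW}. Weak type $(1,1)$ bounds with $A_1$ weights were obtained by Ray and Saha \cite{RS} for a square function, and by Fan, Jiao, Wu and Zhou \cite{FJWZ} for maximal singular integrals.

Strong and weak type inequalities behave differently in this setting. A weighted $L_p$ space of operator-valued functions is a Bochner space, so its sharp theory follows from the Banach space valued one \cite{HH,Lor}. The weak $L_p$ space is not a space of that kind, because its level sets count eigenvalues as well as points. Besides, the sharp scalar arguments test the operator against the restriction of the weight to a level set. Here the level set is a projection whose trace varies arbitrarily from point to point. This leaves two problems.

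\begin{itemize}
\item[\textbf{i)}] \textbf{Pairs of weights.} Does every two-weight weak type $(p,p)$ theorem for scalar Calder\'on-Zygmund operators extend to matrix-valued functions, with constants independent of the size of the matrices? A test case is the linear bound in $[w]_{A_p}$ from \cite{HLMORSU}. For $p<2$, the route through the strong type only gives $[w]_{A_p}^{1/(p-1)}$.

\item[\textbf{ii)}] \textbf{Arbitrary weights at the endpoint.} For which maximal operators $\widetilde M$ is there a weak type bound from $L_1(\widetilde Mw)$ to $L_{1,\infty}(w)$ for all weights $w$? For scalar functions, the Hardy-Littlewood operator is too small \cite{RT}. Hyt\"onen and P\'erez \cite{HP2} conjectured that $M_{L\log\log L}$ is enough. Slightly larger operators were shown to work in \cite{DLR}, smaller ones fail by \cite{CLO}, and the scalar conjecture was recently proved in \cite{LL}.
\end{itemize}

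Let $\M$ be a von Neumann algebra on a separable Hilbert space, with a normal semifinite faithful trace $\tau$. Put $\A=L_\infty(\R^d)\bar\otimes\M$. A weight is a nonnegative locally integrable scalar function $w$, and we write
$$\varphi_w(f)=\int_{\R^d}\tau(f(x))\,w(x)\,dx,\qquad \varphi=\varphi_1,$$
with the convention $0\cdot\infty=0$. Let $\A_c$ be the space of functions in $\A\cap L_1(\A)$ with compact support in $\R^d$. Fix $0<\gamma\le1$. By a \emph{CZ operator} we mean a contraction $T$ on $L_2(\R^d)$ which is given off the diagonal by a kernel with $|K(x,y)|\le|x-y|^{-d}$ and
$$|K(x,y)-K(x',y)|+|K(y,x)-K(y,x')|\le\frac{|x-x'|^\gamma}{|x-y|^{d+\gamma}}\quad\text{for}\quad|x-y|\ge2|x-x'|.$$
Let $T_\eps f(x)=\int_{|x-y|>\eps}K(x,y)f(y)\,dy$ for $f\in\A_c$. The noncommutative form of $w\{\sup_\eps|T_\eps f|>\lambda\}$ is
$$\mathrm D_w(T,f,\lambda)=\inf\Big\{\varphi_w(\1-e):\ e\in\A\text{ a projection},\ \sup_{\eps>0}\|e\,(T_\eps f)\,e\|_\infty\le\lambda\Big\}.$$
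We denote by $\mathrm N_p(w,v;\M)\in[0,\infty]$ the best constant $\mathrm N$ such that
\begin{equation}\tag{W$_p$}\label{Wp}
\lambda^p\,\mathrm D_w(T,f,\lambda)\le \mathrm N^p\,\varphi_v(|f|^p)
\end{equation}
for all CZ operators $T$, all $f\in\A_c$ and all $\lambda>0$. Our main result answers problem i) for $p>1$.

\begin{ltheorem}\label{thmA}
Let $1<p<\infty$. For every pair of weights $(w,v)$ and every $(\M,\tau)$,
$$\mathrm N_p(w,v;\M)\le C_{d,\gamma,p}\,\mathrm N_p(w,v;\mathbb C).$$
\end{ltheorem}

The reverse inequality $\mathrm N_p(w,v;\mathbb C)\le \mathrm N_p(w,v;\M)$ follows by testing on multiples of a fixed projection. Thus any bump or testing condition which suffices for the scalar class also suffices for operators. The hypothesis concerns a single exponent, so there is nothing to interpolate in the Euclidean variable. We interpolate instead in the index of the singular values. We construct majorants of the truncations whose norms in $L_q(\M)$ are dominated by sparse operators, for exponents $q$ on both sides of $p$. The scalar hypothesis is then applied once for each dyadic value of the trace of the exceptional projection.

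This argument is unavailable at $p=1$, where it would need an exponent $q<1$. Let $\Phi(t)=t\log\log(e^e+t)$, write $\langle\cdot\rangle_Q$ for the average over a set $Q$, and put
$$\|w\|_{\Phi,Q}=\inf\big\{s>0:\langle\Phi(w/s)\rangle_Q\le1\big\},\qquad M_\Phi w(x)=\sup_{Q\ni x}\|w\|_{\Phi,Q},$$
where the supremum runs over open cubes.

\begin{ltheorem}\label{thmB}
For every weight $w$, every CZ operator $T$, every $f\in\A_c$ and every $\lambda>0$,
$$\lambda\,\mathrm D_w(T,f,\lambda)\le C_{d,\gamma}\int_{\R^d}\tau(|f(x)|)\,M_\Phi w(x)\,dx.$$
\end{ltheorem}

By \cite{CLO}, this fails for the scalar Hilbert transform when $\Phi$ is replaced by any Young function which is $o(\Phi)$ at infinity. Our proof cuts the operator along stopping cubes which depend on $w$ alone. The pieces are estimated by the unweighted theorem of \cite{HLX} and added in the manner of Stein and Weiss \cite{SW}. The thresholds for that summation must not depend on $f$, and we build them from a Bellman function. This use of a Bellman function is in the spirit of the entropy bumps of Treil and Volberg \cite{TV}.

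\begin{lcorollary}\label{corC}
With constants depending only on $d,\gamma,p$,
$$\mathrm N_p(w,w;\M)\lesssim[w]_{A_p}\quad(1<p<\infty),\qquad \mathrm N_1(w,w;\M)\lesssim[w]_{A_1}\log\big(e+[w]_{A_\infty}\big).$$
\end{lcorollary}

The first bound is sharp for power weights, and the logarithm in the second is necessary by \cite{LNO}. The closest earlier work is the recent preprint \cite{Sz}. It obtains sharp weighted bounds at $p=1$ for the Szeg\H{o} projection and related singular integrals, with operator-valued inputs and maximal families. Where Theorem \ref{thmB} and the second bound of Corollary \ref{corC} overlap with \cite{Sz}, the priority belongs to that paper. We do not know whether Theorem \ref{thmA} itself holds for $p=1$.

Section \ref{s1} contains the local estimates used in both proofs. Theorem \ref{thmA} is proved in Section \ref{s2}. Theorem \ref{thmB} and Corollary \ref{corC} are proved in Section \ref{s3}.

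\section{\bf Truncated singular integrals}\label{s1}

Implicit constants depend only on $d$, $\gamma$ and the exponents involved. We write $\tau\{X>s\}$ for $\tau(\chi_{(s,\infty)}(X))$. If $X$ is selfadjoint and $\|eXe\|_\infty\le s$, then $\chi_{(s,\infty)}(\pm X)\wedge e=0$, and therefore
\begin{equation}\label{count}
\tau\{|X|>s\}\le2\,\tau(\1-e).
\end{equation}
By taking meets of projections, we may split both $f$ and $T$ into a bounded number of summands. We therefore assume from now on that $f\ge0$ and that $T$ preserves real functions, so that $K$ is real.

\subsection{Unweighted estimates}
Fix a smooth function $0\le\rho\le1$ on $\R^d$, equal to $1$ for $|z|\le\frac12$ and to $0$ for $|z|\ge1$. For $n\in\Z$ put
$$S_nf(x)=\int K(x,y)\big(1-\rho(2^n(x-y))\big)f(y)\,dy,\qquad A_nf(x)=2^{nd}\int\rho(2^{n-1}(x-y))f(y)\,dy.$$
Their kernels satisfy the size and H\"older conditions uniformly in $n$. The size condition gives
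\begin{equation}\label{sharp}
\pm(T_\eps-S_n)f(x)\le C\,2^{nd}\int_{|x-y|\le2^{-n}}f(y)\,dy\le CA_nf(x)\quad\text{for}\quad2^{-n-1}<\eps\le2^{-n}.
\end{equation}
We say that a positive operator $b$ \emph{controls $f$ at $x$} if $\pm S_nf(x)\le b$ and $A_nf(x)\le b$ for all $n$. We say that a projection $e\in\M$ \emph{controls $f$ at $x$ with height $s$} if $\|eS_nf(x)e\|_\infty\le s$ and $\|eA_nf(x)e\|_\infty\le s$ for all $n$.

We use three known results.
\begin{itemize}
\item[\bf A.] $T$ is bounded on $L_q(\A)$ for $1<q<\infty$, see \cite{Par}.
\item[\bf B.] Let $g\in L_q(\A)$ be positive. If $1<q<\infty$, its centered ball averages have a common majorant with $L_q$ norm $\lesssim\|g\|_q$. If $q=1$ and $s>0$, there is a projection $e$ with $\varphi(\1-e)\lesssim\|g\|_1/s$ which compresses all these averages to norm at most $s$. This is Mei's maximal theorem \cite{Mei}.
\item[\bf C.] Suppose that $(T_\eps)_\eps$ maps $L_q(\A)$ to $L_q(\A;\ell_\infty)$ for one $1<q<\infty$. Then for $g\in L_1(\A)$ and $s>0$ there is a projection $e$ with $\varphi(\1-e)\lesssim\|g\|_1/s$ and $\sup_\eps\|e(T_\eps g)e\|_\infty\le s$. This is \cite[Theorem 1.1]{HLX}, whose proof uses the decomposition of \cite{CCP}.
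\end{itemize}
The $L_q(\A;\ell_\infty)$ norm of a selfadjoint family $(X_\eps)$ is the infimum of $\|b\|_q$ over all $b$ with $\pm X_\eps\le b$ for every $\eps$.

\begin{lemma}\label{unw}
Let $f\in\A_c$ be positive.
\begin{itemize}
\item[\emph{i)}] For $1<q<\infty$ there is $b\in L_q(\A)_+$ with $\|b\|_q\lesssim\|f\|_q$ such that $b(x)$ controls $f$ at $x$ for almost every $x$.
\item[\emph{ii)}] For $s>0$ there is a projection $e\in\A$ with $\varphi(\1-e)\lesssim\|f\|_1/s$ such that $e(x)$ controls $f$ at $x$ with height $s$ for almost every $x$.
\end{itemize}
\end{lemma}

\begin{proof}
We follow Cotlar's argument. With $B=B(x,\eps/2)$,
$$T_\eps f(x)=\langle Tf\rangle_B-\langle T(f1_{2B})\rangle_B+\frac1{|B|}\int_B\int_{|x-y|>\eps}\big(K(x,y)-K(z,y)\big)f(y)\,dy\,dz.$$
Up to sign, the first term is dominated by $\langle|Tf|\rangle_B$ and the third by $C\sum_{l\ge1}2^{-l\gamma}\langle f\rangle_{2^lB}$. The second is $\int_{2B}kf$, where $k=T^*(1_B)/|B|$ is a real function. Fix $1<r<q$, so that $\|k\|_{r'}\lesssim|B|^{-1/r}$. Apply the operator concavity of $t^{1/r}$ to the function $|k|^{-r'}f^r$ and the probability measure proportional to $1_{2B}|k|^{r'}dy$. This gives
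$$\pm\int_{2B}kf\le\int_{2B}|k|f\le\|k\|_{r'}\Big(\int_{2B}f^r\Big)^{1/r}\le C\langle f^r\rangle_{2B}^{1/r}.$$
Now use \textbf A, and apply \textbf B to $|Tf|$ and $f$ in $L_q$ and to $f^r$ in $L_{q/r}$. Since $t^{1/r}$ is operator monotone, the operators $\pm T_\eps f$ have a common majorant with $L_q$ norm $\lesssim\|f\|_q$. Together with \eqref{sharp} and \textbf B, this proves i). By linearity and density it also verifies the hypothesis of \textbf C. Then ii) follows from \textbf B, \textbf C and \eqref{sharp}.
\end{proof}

\subsection{Freezing on cubes}
Given a dyadic cube $P$ of side $\ell(P)=2^{-n(P)}$, put
$$f_P=f1_{3P},\qquad S_n^P=S_n-S_{n(P)}\ \ (n\ge n(P)),\qquad T_\eps^P=T_\eps-S_{n(P)}\ \ (\eps\le\ell(P)).$$
On $P$, these operators give the same result when applied to $f$ or to $f_P$. The next lemma says that control at one point of a subcube extends to the whole subcube, at scales larger than its side.

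\begin{lemma}\label{freeze}
Let $Q\subset P$ be dyadic cubes and $x,x'\in Q$. Let $U$ be either $S^P_{n(Q)}$ or $T_\eps^P$ with $\ell(Q)<\eps\le\ell(P)$.
\begin{itemize}
\item[\emph{i)}] If $b$ controls $f_P$ at $x'$, then $\pm Uf(x)\le Cb$.
\item[\emph{ii)}] If $e$ controls $f_P$ at $x'$ with height $s$, then $\|e\,Uf(x)\,e\|_\infty\le Cs$.
\end{itemize}
When $x=x'\in P$, both assertions hold for $U=T_\eps^P$ and every $\eps\le\ell(P)$.
\end{lemma}

\begin{proof}
Put $n=n(Q)$ in the first case. In the second, choose $n$ as in \eqref{sharp}, so that $n(P)\le n<n(Q)$. The kernel $K_i$ of $S_{i+1}-S_i$ is supported in $2^{-i-2}\le|x-y|\le2^{-i}$. Fix an integer $c$ with $2^c\ge1+\sqrt d$. For $i<n$ we have
$$|K_i(x,y)-K_i(x',y)|\lesssim2^{(i-n)\gamma}\,2^{id}\,1_{\{|x'-y|\le2^{c-i}\}}.$$
This follows from the size and H\"older conditions if $|x-x'|\le2^{-i-4}$, and from the size condition alone otherwise. The ball in \eqref{sharp} is contained in $B(x',2^{c-n})$. Since $f\ge0$, we obtain
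$$\pm\big(Uf(x)-S_nf_P(x')+S_{n(P)}f_P(x')\big)\le C\sum_{i\le n}2^{(i-n)\gamma}A_{i-c}f_P(x').$$
This implies i) and ii). The case $x=x'$ follows directly from \eqref{sharp}.
\end{proof}

\section{\bf Transference of two-weight inequalities}\label{s2}

Put $\eta=3^{-d}/4$. A family $\Sp$ of cubes is \emph{sparse} if there are pairwise disjoint measurable sets $E_Q\subset Q$ with $|E_Q|\ge\eta|Q|$. We write $\mathsf A_\Sp g=\sum_{Q\in\Sp}\langle g\rangle_Q1_Q$.

\begin{lemma}\label{scal}
For every sparse family $\Sp$ and every measurable $g\ge0$,
$$\|\mathsf A_\Sp g\|_{L_{p,\infty}(w)}\lesssim \mathrm N_p(w,v;\mathbb C)\,\|g\|_{L_p(v)}.$$
\end{lemma}

\begin{proof}
By monotone convergence we may assume that $\Sp$ is finite and that $g$ is bounded with compact support. Take smooth functions $1_Q\le\psi_Q\le1_{2Q}$ with $|\nabla\psi_Q|\lesssim1/\ell(Q)$. Let $T$ be the operator with kernel
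$$K(x,y)=\sum_{Q\in\Sp}|Q|^{-1}\psi_Q(x)\psi_Q(y).$$
By sparseness, a point lies in $2Q$ for a bounded number of cubes with side in any given interval $[r,2r]$. Only cubes with $\ell(Q)\gtrsim|x-y|$ contribute to $K(x,y)$. Hence $|K|\lesssim|x-y|^{-d}$ and $|\nabla K|\lesssim|x-y|^{-d-1}$. If $M$ is the Hardy-Littlewood maximal operator, then
$$|\langle Th_1,h_2\rangle|\lesssim\sum_Q|E_Q|\,\langle|h_1|\rangle_{2Q}\langle|h_2|\rangle_{2Q}\le\int Mh_1\,Mh_2\lesssim\|h_1\|_2\|h_2\|_2.$$
So $T$ is a bounded multiple of a CZ operator. Finally, $\sup_\eps T_\eps g=Tg\ge\mathsf A_\Sp g$.
\end{proof}

\subsection{Sparse majorants}
The next result is a form of the Banach space valued sparse domination of \cite{HH,Lor}. We prove it by the recursion of Lerner and Ombrosi \cite{LO}, because we need a measurable majorant and not only a bound for its norm.

\begin{proposition}\label{sparse}
Let $1<q<\infty$, let $f\in\A_c$ be positive and put $F(x)=\|f(x)\|_{L_q(\M)}$. There are a sparse family $\Sp$ and a measurable function $B:\R^d\to L_q(\M)_+$ such that, for almost every $x$,
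$$\pm T_\eps f(x)\le B(x)\quad\text{for all }\eps>0,\qquad\|B(x)\|_{L_q(\M)}\lesssim\mathsf A_\Sp F(x).$$
\end{proposition}

\begin{proof}
\textbf{A. One cube.} Let $P$ be a dyadic cube with $\alpha=\langle F\rangle_{3P}>0$. We claim that there are a set $E$ with $|E|\le2^{-d-2}|P|$ and a measurable function $b$ such that, for all $x\notin E$,
\begin{equation}\label{onecube}
b(x)\text{ controls }f_P\text{ at }x\quad\text{and}\quad\|b(x)\|_q\lesssim\alpha.
\end{equation}
Let $\Lambda$ be a large constant. Let $(Q_i)$ be the maximal dyadic cubes on which the average of $F1_{3P}$ exceeds $\Lambda\alpha$, with centers $c_i$. Then $\sum_i|Q_i|\le3^d|P|/\Lambda$. Let $g$ be obtained from $f_P$ by averaging on each $Q_i$. It is a positive element of $\A_c$ with $\|g\|_q^q\lesssim(\Lambda\alpha)^{q-1}\alpha|P|$. Its majorant $b_0$ from Lemma \ref{unw} i) therefore satisfies
$$|\{x:\|b_0(x)\|_q>\Lambda\alpha\}|\lesssim|P|/\Lambda.$$
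The function $f_P-g$ has mean zero on each $Q_i$ and vanishes elsewhere. Outside $E_0=\bigcup_i4\sqrt d\,Q_i$, the H\"older condition and positivity show that $\pm S_n(f_P-g)(x)$ and $\pm A_n(f_P-g)(x)$ are dominated by
$$b_1(x)=C\sum_i\frac{\ell(Q_i)^\gamma}{|x-c_i|^{d+\gamma}}\int_{Q_i}f_P,\qquad\text{and}\qquad\int_{\R^d\setminus E_0}\|b_1(x)\|_q\,dx\lesssim\alpha|P|.$$
Take $b=b_0+b_1$. Let $E$ be the union of $E_0$, of a null set, and of the sets where $\|b_0\|_q$ or $\|b_1\|_q$ exceeds $\Lambda\alpha$. Then $|E|\lesssim|P|/\Lambda$, which proves the claim when $\Lambda$ is large.

Define the children of $P$ to be the maximal dyadic cubes $Q\subset P$ with $|Q\cap E|>2^{-d-1}|Q|$. They are proper subcubes of total measure at most $|P|/2$, and they cover almost all of $P\cap E$. By maximality $|Q\cap E|\le|Q|/2$, so we may choose $x_Q\in Q\setminus E$. Let $B_P$ be equal to $Cb(x_Q)$ on each child $Q$, to $Cb$ on the rest of $P$, and to $0$ outside $P$. Then $\|B_P(x)\|_q\lesssim\langle F\rangle_{3P}1_P(x)$ almost everywhere. By Lemma \ref{freeze}:
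\begin{itemize}
\item On a child $Q$, the function $B_P$ dominates $\pm S_{n(Q)}^Pf$, and $\pm T_\eps^Pf$ for $\ell(Q)<\eps\le\ell(P)$.
\item Almost everywhere on the rest of $P$, it dominates $\pm T^P_\eps f$ for all $\eps\le\ell(P)$.
\end{itemize}
If $\alpha=0$, we take $B_P=0$ and no children.

\textbf{B. Iteration.} Choose an integer $L$ such that $f$ is supported in $R=[-2^L,2^L]^d$. By the size condition, $\pm S_{-L}f(x)$ and $\pm T_\eps f(x)$ for $\eps>2^L$ are dominated by
$$B_\infty(x)=C(2^L+|x|)^{-d}\int f,\qquad\text{and}\qquad\|B_\infty(x)\|_q\lesssim\sum_{l\ge0}\langle F\rangle_{2^lR}1_{2^lR}(x).$$
Let $\PP$ consist of the dyadic cubes of side $2^L$ and all their descendants under the rule in Step A. Almost every $x$ lies in a finite chain $P_0\supset\dots\supset P_N$ of cubes of $\PP$. Given $\eps\le2^L$, let $J$ be the largest index with $\eps\le\ell(P_J)$. Then
$$T_\eps f(x)=S_{-L}f(x)+\sum_{j<J}S^{P_j}_{n(P_{j+1})}f(x)+T_\eps^{P_J}f(x).$$
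Hence $B=B_\infty+\sum_{P\in\PP}B_P$ dominates $\pm T_\eps f$ for every $\eps$. Each of the families $\{3P:P\in\PP\}$ and $\{2^lR:l\ge0\}$ has disjoint subsets of relative measure at least $2\eta$. Splitting in halves the intersections of these subsets, we see that the union of the two families is sparse.
\end{proof}

\subsection{Proof of Theorem \ref{thmA}}
Put $\mathrm N=\mathrm N_p(w,v;\mathbb C)$, which we may assume finite, and fix $1<q_0<p<q_1<\infty$. By homogeneity it is enough to show that
$$\mathrm D_w(T,f,2)\lesssim \mathrm N^p\varphi_v(f^p).$$

\noindent\textbf{A. Splitting the singular values.} Let $\mu_t(x)=\inf\{s\ge0:\tau\{f(x)>s\}\le t\}$ be the generalized singular values of $f(x)$. For each $k\in\Z$ write $f=f_{0,k}+f_{1,k}$, where
$$f_{0,k}(x)=\big(f(x)-\mu_{2^k}(x)\big)_+,\qquad f_{1,k}(x)=\min\{f(x),\mu_{2^k}(x)\}.$$
Both summands are positive elements of $\A_c$. Their singular values at $x$ are $(\mu_t-\mu_{2^k})_+$ and $\min\{\mu_t,\mu_{2^k}\}$. Put
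$$g_{i,k}(x)=2^{-k/q_i}\|f_{i,k}(x)\|_{q_i},\qquad m_k(x)=2^{k/p}\mu_{2^k}(x).$$
Cutting the integrals in $t$ into dyadic intervals gives
$$2^{k/p}g_{0,k}\le\sum_{l\ge1}2^{-l(\frac1{q_0}-\frac1p)}m_{k-l},\qquad2^{k/p}g_{1,k}\le2\sum_{l\ge0}2^{-l(\frac1p-\frac1{q_1})}m_{k+l}.$$
Since $\sum_km_k^p\le2\int_0^\infty\mu_t^p\,dt$, Young's inequality on $\Z$ yields
\begin{equation}\label{hardy}
\sum_{k\in\Z}2^k\big(g_{0,k}(x)^p+g_{1,k}(x)^p\big)\lesssim\tau\big(f(x)^p\big).
\end{equation}

\noindent\textbf{B. One projection for each $k$.} Let $B_{i,k}$ and $\Sp_{i,k}$ be given by Proposition \ref{sparse} for the function $f_{i,k}$ and the exponent $q_i$. Define
$$e_k=\chi_{[0,1]}(B_{0,k})\wedge\chi_{[0,1]}(B_{1,k}),\qquad G_k=\bigcup_{i=0,1}\big\{x:\|B_{i,k}(x)\|_{q_i}>2^{k/q_i}\big\}.$$
Then $\|e_k(T_\eps f)e_k\|_\infty\le2$ for every $\eps$. By Chebyshev's inequality in $\M$,
\begin{equation}\label{rank}
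\tau(\1-e_k(x))\le2^{k+1}\quad\text{for}\quad x\notin G_k.
\end{equation}
Up to a null set, $G_k$ is contained in the union over $i=0,1$ of the sets $\{\mathsf A_{\Sp_{i,k}}g_{i,k}>c\}$, for a constant $c>0$. Lemma \ref{scal} and \eqref{hardy} give
\begin{equation}\label{sumG}
\sum_k2^kw(G_k)\lesssim \mathrm N^p\sum_k2^k\int\big(g_{0,k}^p+g_{1,k}^p\big)\,v\lesssim \mathrm N^p\varphi_v(f^p).
\end{equation}

\noindent\textbf{C. Choosing $k$ pointwise.} Given $\delta>0$, take a measurable function $k_0:\R^d\to\Z$ with $\int2^{k_0}w\le\delta$. Let $k(x)$ be the least $k\ge k_0(x)$ such that $x\notin G_k$. By \eqref{sumG}, it exists outside a $w$-null set. Put $e(x)=e_{k(x)}(x)$ there, and $e(x)=0$ on the null set. Then $\|e(T_\eps f)e\|_\infty\le2$ for all $\eps$. Either $k(x)=k_0(x)$ or $x\in G_{k(x)-1}$. So \eqref{rank} gives
$$\varphi_w(\1-e)\le2\delta+4\sum_k2^kw(G_k).$$
We conclude by \eqref{sumG}, letting $\delta\to0$. \qed

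\begin{remark}
The function $f$ is split differently for each $k$, and the resulting projections $e_k$ need not commute. They can still be combined because the sets $\{k(x)=k\}$ define central projections of $\A$.
\end{remark}

\section{\bf The endpoint inequality}\label{s3}

It is enough to prove Theorem \ref{thmB} for bounded, compactly supported, nonzero weights. Indeed, let $w_m\uparrow w$ be weights of that kind. Suppose that projections $e_m$ compress all $T_\eps f$ to norm at most $\lambda$ and satisfy $\varphi_{w_m}(\1-e_m)\le D$. Put $r(x)=\inf_m\tau(\1-e_m(x))$. Then $\int rw\le D$ by monotone convergence. Take $\delta(x)>0$ with $\int\delta w$ as small as we wish, and let $m(x)$ be the first index with $\tau(\1-e_m(x))\le r(x)+\delta(x)$. The projection $e_{m(x)}(x)$ shows that $\mathrm D_w(T,f,\lambda)\le D$.

\subsection{Stopping cubes}
The function $\Phi$ is convex and $\Phi(t)\ge t$. The function $M_\Phi w$ is bounded, strictly positive and lower semicontinuous, and it tends to $0$ at infinity. Let $a$ be a large dimensional constant and put
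$$\Omega_j=\{M_\Phi w>a^j\},\qquad N(x)=\max\{j\in\Z:x\in\Omega_j\}.$$
The sets $\Omega_j$ are open and bounded, and they are empty for large $j$. Moreover $w\le a^{N+1}$ almost everywhere. Let $\PP_j$ be the family of maximal dyadic cubes $P$ with $9P\subset\Omega_j$. It is a partition of $\Omega_j$, and each cube of $\PP_{j+1}$ lies in a cube of $\PP_j$.

\begin{lemma}\label{whit}
If $a$ is large enough, the following holds for all $j\in\Z$.
\begin{itemize}
\item[\emph{i)}] $\sum_{P\in\PP_j}1_{3P}\lesssim1_{\Omega_j}$.
\item[\emph{ii)}] $\|w\|_{\Phi,R}\le22^da^j$ for every cube $R$ which meets some $P\in\PP_j$ with $\ell(P)\le\ell(R)$.
\item[\emph{iii)}] $|P\cap\Omega_{j+1}|\le|P|/2$ for every $P\in\PP_j$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\widehat P$ be the dyadic parent of $P\in\PP_j$, so that $9\widehat P$ meets the complement of $\Omega_j$. The $\ell_\infty$ distance from a point of $3P$ to that complement lies between $3\ell(P)$ and $18\ell(P)$, which gives i).

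In ii) we have $9\widehat P\subset22R$, so $\|w\|_{\Phi,22R}\le a^j$. Convexity of $\Phi$ gives $\|w\|_{\Phi,R}\le22^d\|w\|_{\Phi,22R}$.

For iii), take $a>22^d$. Each point of $P\cap\Omega_{j+1}$ lies in a cube $R$ with $\|w\|_{\Phi,R}>a^{j+1}$. By ii) we have $\ell(R)<\ell(P)$, so $R\subset3P$. Also $\langle\Phi(w/a^{j+1})\rangle_R>1$. The weak type of $M$, convexity and ii) give
$$|P\cap\Omega_{j+1}|\le C_d\int_{3P}\Phi(w/a^{j+1})\le C_d\,\frac{22^d}a\,|3P|.$$
This is at most $|P|/2$ for large $a$.
\end{proof}

We fix such an $a$. For $P\in\PP_j$, let $\ch(P)$ be the family of cubes of $\PP_{j+1}$ contained in $P$, and put $E_P=P\setminus\Omega_{j+1}$. By iii), children are proper subcubes. We write $\PP=\bigcup_j\PP_j$.

\subsection{Thresholds}
The following scalar lemma is the only place where the growth of $\Phi$ matters.

\begin{lemma}\label{thr}
There are measurable functions $\theta_Q:Q\to(0,1]$, for $Q\in\PP$, such that
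\begin{equation}\label{T1}
\sum_{Q\in\PP}\theta_Q1_Q\le1
\end{equation}
and, for every $P\in\PP_j$,
\begin{equation}\label{T2}
\sum_{k\ge0}\ \sup_{Q\in\ch(P)}\frac{w\{x\in Q:\theta_Q(x)<2^{-k}\}}{|Q|}\lesssim a^j.
\end{equation}
\end{lemma}

\begin{proof}
For $P\in\PP_j$ define
$$\kappa_P=\frac1{w(P)}\int_P\log(4+N-j)\,w,$$
with $\kappa_P=\log4$ if $w(P)=0$. This is the mean logarithm of the number of generations left below $P$. Note that $\kappa_P>1$.

\textbf{A. The size of $\kappa_P$.} For $t,u\ge0$ we have
$$t\log(4+u)\le C\Phi(t)+2^{u/2}\log(4+u),$$
as one sees by separating the cases $t\le2^{u/2}$ and $t>2^{u/2}$. Take $t=w/(22^da^j)$ and $u=N-j$, and integrate over $P$. Lemma \ref{whit} iii) gives $|\{x\in P:N(x)-j\ge u\}|\le2^{-u}|P|$ for integers $u\ge0$. Using also Lemma \ref{whit} ii), we get
\begin{equation}\label{kappa}
\kappa_P\,w(P)\lesssim a^j|P|.
\end{equation}

\textbf{B. A Carleson sequence.} Call $Q\in\ch(P)$ \emph{regular} if $\kappa_Q\ge\kappa_P/2$. Define
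$$\delta_Q=e^{-2\kappa_P}\ \text{ if $Q$ is regular},\qquad\delta_Q=\frac1{4\kappa_Q}\ \text{ otherwise}.$$
We claim that
\begin{equation}\label{carl}
\sum_{Q\in\PP,\ Q\subsetneq R}\delta_Q\,w(Q)\le w(R)\quad\text{for every}\quad R\in\PP.
\end{equation}
Fix $P\in\PP_j$ and write $\kappa=\kappa_P$. Let $h$ be equal to $\kappa_Q$ on each child $Q$ and to $\log3$ on $E_P$. Then $\int_Phw=\int_P\log(3+N-j)\,w$. Since $\log(4+u)-\log(3+u)\ge1/(4+u)$, Jensen's inequality gives
$$\int_P(\kappa-h)\,w\ge\int_P\frac w{4+N-j}\ge e^{-\kappa}w(P).$$
Now integrate against $w$ the identity
$$\frac1h-\frac1\kappa=\frac{\kappa-h}{\kappa^2}+\frac{(\kappa-h)^2}{\kappa^2h}.$$
The first term on the right contributes at least $e^{-2\kappa}w(P)$, because $\kappa^2\le e^\kappa$. The second is nonnegative, and it is at least $1/(4\kappa_Q)$ on each child which is not regular. Since $\log3>1$, we obtain
$$\sum_{Q\in\ch(P)}\delta_Q\,w(Q)\le w(E_P)+\sum_{Q\in\ch(P)}\frac{w(Q)}{\kappa_Q}-\frac{w(P)}{\kappa_P}.$$
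Sum this over the cubes $P\in\PP$ contained in $R$, which form finitely many generations. The last two terms telescope and the sets $E_P$ are disjoint. This proves \eqref{carl}.

\textbf{C. Pointwise summability.} For $x\in Q$ put
$$H_Q(x)=\sum_{Q'\in\PP,\ Q'\subset Q}\delta_{Q'}1_{Q'}(x),\qquad\theta_Q(x)=\frac{\delta_Q}{(1+H_Q(x))^2},$$
where the sum includes $Q'=Q$. As $Q$ runs over the cubes of $\PP$ containing $x$, the intervals $(H_Q(x)-\delta_Q,H_Q(x)]$ are disjoint subsets of $(0,\infty)$. Hence $\sum_{Q\ni x}\theta_Q(x)\le\int_0^\infty(1+t)^{-2}dt=1$, which is \eqref{T1}.

By \eqref{carl} and $\delta_Q\le1$, we have $\int_Q(1+H_Q)\,w\le3w(Q)$. Chebyshev's inequality and \eqref{kappa} give, for $Q\in\ch(P)$,
$$\frac{w\{x\in Q:\theta_Q(x)<2^{-k}\}}{|Q|}\lesssim\frac{a^j}{\kappa_Q}\min\big\{1,(2^k\delta_Q)^{-1/2}\big\}.$$
If $Q$ is regular, the right side is $\lesssim a^j\kappa_P^{-1}\min\{1,e^{\kappa_P}2^{-k/2}\}$. Otherwise it is $\lesssim a^j\kappa_Q^{-1/2}2^{-k/2}\le a^j2^{-k/2}$. Neither bound depends on $Q$, and each has sum $\lesssim a^j$ over $k\ge0$. This proves \eqref{T2}.
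\end{proof}

\subsection{Proof of Theorem \ref{thmB}}
By Lemma \ref{whit} i),
$$\Sigma:=\sum_{j\in\Z}\sum_{P\in\PP_j}a^j\|f_P\|_1\lesssim\int\tau(f)\sum_ja^j1_{\Omega_j}\lesssim\int\tau(f)\,M_\Phi w.$$
By homogeneity, it suffices to prove that $\mathrm D_w(T,f,C)\lesssim\Sigma$ for some constant $C$.

For $Q\in\ch(P)$ put $X_Q=1_QS^P_{n(Q)}f$. This function is selfadjoint, and $\|X_Q(x)\|_1\lesssim\|f\|_1/|Q|$ by the size condition. A point $x$ lies in one cube $P_j\in\PP_j$ for each $j\le N(x)$, and $\ell(P_j)\to\infty$ as $j\to-\infty$. Given $\eps>0$, let $J\le N(x)$ be the largest index with $\eps\le\ell(P_J)$. Since $S_nf(x)\to0$ as $n\to-\infty$,
\begin{equation}\label{tele}
T_\eps f(x)=T_\eps^{P_J}f(x)+\sum_{j\le J}X_{P_j}(x),
\end{equation}
with absolute convergence in $L_1(\M)$.

\smallskip\noindent\textbf{A. Estimates in one cube.} Fix $P\in\PP_j$ and $s>0$. Let $e^s$ be the projection given by Lemma \ref{unw} ii) for $f_P$. In each $Q\in\ch(P)$ choose a point $x_Q^s$ at which $e^s$ controls $f_P$ with height $s$, and such that
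$$|Q|\,\tau\big(\1-e^s(x_Q^s)\big)\le\int_Q\tau(\1-e^s).$$
By Lemma \ref{freeze} ii), this single projection compresses $X_Q(x)$ to norm at most $Cs$ for every $x\in Q$. Put $d_Q(s)=\sup_{x\in Q}\tau\{|X_Q(x)|>s\}$. From \eqref{count} we obtain
\begin{equation}\label{dQ}
\sum_{Q\in\ch(P)}|Q|\,d_Q(s)\lesssim\frac{\|f_P\|_1}s\quad\text{for all}\quad s>0.
\end{equation}

Next, let $e_P$ be equal to $e^1(x_Q^1)$ on each child $Q$, to $e^1$ on $E_P$, and to $\1$ outside $P$. By Lemma \ref{freeze}, $e_{P_J}(x)$ compresses the first term of \eqref{tele} to norm at most $C$, for almost every $x$ and all $\eps$. We have $w\le a^{j+1}$ almost everywhere on $E_P$, and $w(Q)\lesssim a^j|Q|$ for each child by \eqref{kappa}. Therefore
\begin{equation}\label{eP}
\varphi_w(\1-e_P)\lesssim a^j\varphi(\1-e^1)\lesssim a^j\|f_P\|_1.
\end{equation}

\noindent\textbf{B. Large and intermediate eigenvalues.} Define
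$$\pi_Q=\chi_{(1,\infty)}(|X_Q|),\qquad V_Q=|X_Q|\,\chi_{(\theta_Q,1]}(|X_Q|),\qquad V=\sum_{Q\in\PP}V_Q.$$
For $P\in\PP_j$, inequality \eqref{dQ} gives
\begin{equation}\label{piQ}
\sum_{Q\in\ch(P)}\varphi_w(\pi_Q)\le\sum_{Q\in\ch(P)}w(Q)\,d_Q(1)\lesssim a^j\|f_P\|_1.
\end{equation}
The spectrum of $|X_Q(x)|$ in $(2^{-k-1},2^{-k}]$ contributes to $V_Q(x)$ only when $\theta_Q(x)<2^{-k}$. Using \eqref{dQ} and then \eqref{T2}, we get
\begin{align}\label{VQ}
\sum_{Q\in\ch(P)}\varphi_w(V_Q)&\le\sum_{k\ge0}2^{-k}\sum_{Q\in\ch(P)}d_Q(2^{-k-1})\,w\{x\in Q:\theta_Q(x)<2^{-k}\}\\
&\lesssim\|f_P\|_1\sum_{k\ge0}\ \sup_{Q\in\ch(P)}\frac{w\{x\in Q:\theta_Q(x)<2^{-k}\}}{|Q|}\lesssim a^j\|f_P\|_1.\notag
\end{align}

\noindent\textbf{C. Conclusion.} Take
$$e=\chi_{[0,1]}(V)\wedge\bigwedge_{P\in\PP}e_P\wedge\bigwedge_{Q\in\PP}(\1-\pi_Q).$$
Summing \eqref{eP}, \eqref{piQ} and \eqref{VQ} over $P$ gives $\varphi_w(\1-e)\lesssim\Sigma$. Since $\pi_Qe=0$, we have $e|X_Q|e\le\theta_Q1_Qe+eV_Qe$. By \eqref{T1},
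$$\sum_{Q\in\PP}e|X_Q|e\le e+eVe\le2e.$$
Thus $e$ compresses the series in \eqref{tele} to norm at most $2$, whatever the value of $J$. The first term of \eqref{tele} was controlled in Step A. Hence $\sup_\eps\|e(T_\eps f)e\|_\infty\le C+2$. \qed

\subsection{Proof of Corollary \ref{corC}}
For $p>1$, the scalar theorem of \cite{HLMORSU} states that maximal truncations of CZ operators map $L_p(w)$ to $L_{p,\infty}(w)$ with norm $\lesssim[w]_{A_p}$. Theorem \ref{thmA} gives the first bound.

For $p=1$, let $[w]_{A_\infty}=\sup_Qw(Q)^{-1}\int_QM(w1_Q)$. The sharp reverse H\"older inequality \cite{HP1} states that
$$\langle w^{1+\sigma}\rangle_Q^{1/(1+\sigma)}\le2\langle w\rangle_Q\quad\text{for}\quad\sigma=\frac1{c_d[w]_{A_\infty}}\le1.$$
From $\log u\le u^\sigma/\sigma$ we get $\log\log(e^e+t)\le\log(1/\sigma)+(e^e+t)^\sigma$. Hence $\langle\Phi(w/\langle w\rangle_Q)\rangle_Q\le\log(1/\sigma)+C$. By convexity of $\Phi$,
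$$M_\Phi w\lesssim\log\big(e+[w]_{A_\infty}\big)Mw\le\log\big(e+[w]_{A_\infty}\big)[w]_{A_1}\,w.$$
Theorem \ref{thmB} gives the second bound. \qed

\begin{remark}
The same estimates hold for the operator $T$ itself. There are $\eps_i\to0$ and a scalar function $\beta$ with $\|\beta\|_\infty\lesssim1$ such that $T_{\eps_i}\to T-\beta$ in the weak operator topology of $L_2(\R^d)$, see \cite[Section 4.1]{Gra}. The convergence persists on $L_2(\A)$. So a projection which compresses every $T_\eps f$ to norm at most $\lambda$ does the same for $Tf-\beta f$. It follows that
$$\varphi_w\{|Tf|>2\lambda\}\le2\,\mathrm D_w(T,f,\lambda)+\varphi_w\{|\beta f|>\lambda\}.$$
The last term is handled by Chebyshev's inequality. For Theorem \ref{thmB} we use $w\le M_\Phi w$. For Theorem \ref{thmA} we use $w\lesssim \mathrm N_p(w,v;\mathbb C)^pv$, which follows from Lemma \ref{scal} applied to single cubes.
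\end{remark}

\end{document}
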